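\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{Lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{hyp}[theo]{Hypothesis}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\disk}{(\varepsilon\mathbb Z)^d}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\F}{\mathscr F}
\newcommand{\sa}{\mathsf a}
\newcommand{\id}{\mathbf 1}

\title[The range of the harmonic approximation]{Optimal error and exact range of the harmonic approximation of difference operators}
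\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study difference operators $H_\ep=T_\ep+V_\ep$ on $\ell^2(\disk)$ whose principal symbol has finitely many non-degenerate minima. Klein and Rosenberger showed that, for fixed $k$, the $k$-th eigenvalue agrees up to $O(\ep^{6/5})$ with that of a direct sum of harmonic oscillators. Under weaker assumptions we bound the error by $C(\min\{\lambda^{3/2},\ep\}+\lambda^2)$, where $\lambda=\ep k^{1/d}$, for all $k\le c\ep^{-d}$. This is optimal throughout the range. We also attach an index $r\geq3$ to the principal symbol and prove, for $r<\infty$, that the first $n$ eigenvalues are reproduced up to $o(\ep)$ if and only if $n=o(\ep^{-d(1-2/r)})$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the bottom of the spectrum of self-adjoint difference operators
\[
H_\ep=T_\ep+V_\ep,\qquad (T_\ep u)(x)=\sum_{\gamma\in\disk}a_\gamma(x,\ep)\,u(x+\gamma),
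\]
on $\ell^2(\disk)$, where $V_\ep$ is a potential with several wells and $\ep>0$ is small. In analogy with the results of Simon \cite{Si} and Helffer-Sj\"ostrand \cite{HS} for Schr\"odinger operators, Klein-Rosenberger \cite[Theorem 1.3]{KR1} proved that the $k$-th eigenvalue of $H_\ep$ satisfies
\begin{equation}\label{old}
E_k(\ep)=\ep e_k+O(\ep^{6/5})\qquad\text{for fixed }k,
\end{equation}
where $e_k$ is the $k$-th eigenvalue of a direct sum of harmonic oscillators. We shall find the optimal error for growing $k$, and determine how many eigenvalues of a given operator are described by the oscillators.

For one well and under stronger assumptions, Klein-Rosenberger \cite{KR2} constructed expansions of each fixed eigenvalue in powers of $\ep^{1/2}$. Thus the exponent $\frac32$ for fixed $k$ is known in that case. Keller-Pettinari-van de Ven \cite{KPV} treat fixed $k$ in other scalings. Klein-Rei\ss-Rosenberger \cite{KRR} prove a sharp Weyl law for fixed intervals with non-critical endpoints, and mention the influence of closed orbits as an open problem on the lattice.

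Growing $k$ has been studied in the continuum by Sj\"ostrand \cite{Sj} and, in the work closest to ours, by Charles-V\~u Ng\d{o}c \cite{CV}. For pseudo-differential operators with one well, on $\R^d$ or on a compact manifold, \cite{CV} gives a Birkhoff normal form uniformly in the energy $\lambda$. It implies the error $O(\lambda^{3/2})$, and $O(\lambda^2)$ if there is no resonance of order three. That paper also describes the eigenvalue clusters for commensurable frequencies, and proves a Weyl law whose remainder depends on the lowest order of resonance.

We use the discrete Weyl quantization: for $a(x,\xi)=\sum_{\eta\in\Z^d}a_\eta(x)e^{i\eta\cdot\xi}$ on $\R^d\times\T^d$, where $\T^d=\R^d/2\pi\Z^d$, let
\[
(\Op(a)u)(x)=\sum_{\eta\in\Z^d}a_\eta\bigl(x+\tfrac\ep2\eta\bigr)u(x+\ep\eta).
\]

\begin{hyp}\label{hyp}
\begin{enumerate}
\item[(a)] $T_\ep$ is self-adjoint and $\|T_\ep-\Op(t_0+\ep t_1)\|=O(\ep^2)$. The functions $t_0,t_1$ are real, smooth and bounded with all derivatives, and $t_0\ge0$.
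\item[(b)] $V_\ep$ is real, and $V_\ep=V_0+\ep V_1+O(\ep^2)$ uniformly on bounded sets, with $V_0,V_1$ smooth. There are $c,R>0$ with $V_\ep(x)\ge c$ for $|x|\ge R$. The function $V_0\geq 0$ has finitely many zeros $x_1,\dots,x_m$, all with positive definite Hessian.
\item[(c)] Put $h_i=t_i+V_i$. The set $\W=h_0^{-1}(0)$ is not empty, and $\partial_\xi^2t_0$ is positive definite at each of its points.
\end{enumerate}
\end{hyp}

We call the points $\rho\in\W$ wells. The Hessians of $t_0$ and $V_0$ at $\rho$ are non-negative and have no common null vector. Hence the quadratic part $q_\rho$ of $h_0$ at $\rho$ is positive definite, and $\W$ is finite. In suitable linear symplectic coordinates $q_\rho=\frac12\sum_\nu\omega_{\rho,\nu}(x_\nu^2+\xi_\nu^2)$. We set
\[
K_\rho=\tfrac12\sum_{\nu=1}^d\omega_{\rho,\nu}(x_\nu^2-\partial_\nu^2)+h_1(\rho),\qquad K=\bigoplus_{\rho\in\W}K_\rho,
\]
and denote the eigenvalues of $K$, with multiplicity, by $e_1\le e_2\le\cdots$.

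\begin{rem}
Hypothesis \ref{hyp} follows from parts (a) and (b) of \cite[Hypothesis 1.1]{KR1}. Indeed, write the coefficients there as $a_{\ep\eta}=a^{(0)}_\eta+\ep a_\eta^{(1)}+O(\ep^2)$. Expansion at the midpoint of each jump gives (a), where $t_0$ and $t_1$ have the Fourier coefficients $a^{(0)}_\eta$ and $a^{(1)}_\eta-\frac12\eta\cdot\nabla a^{(0)}_\eta$. By reversibility these are even in $\eta$, and the sign condition gives $t_0=\sum_{\eta\neq0}|a^{(0)}_\eta|(1-\cos\eta\cdot\xi)$. At a zero of $t_0$ we get $\partial^2_\xi t_0=\sum|a_\eta^{(0)}|\,\eta\otimes\eta$, which is positive definite since the jumps span $\R^d$.

The additional assumption (c) of \cite{KR1} says that $\W=\{(x_j,0)\}$. If it holds, $K$ is unitarily equivalent to the operator in \eqref{old}. We need neither this assumption, nor real coefficients, nor a sign condition on the individual coefficients.
\end{rem}

We recall the Birkhoff normal form (see \cite[Section 2]{CV}). At each well there are real polynomials $g_p,b_p$, homogeneous of degree $p\geq3$, such that, as formal series,
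\begin{equation}\label{bnf}
\exp\bigl(\{g_3+g_4+\cdots,\,\cdot\,\}\bigr)h_0=q_\rho+b_3+b_4+\cdots,\qquad\{q_\rho,b_p\}=0 .
\end{equation}
We fix one choice. The term $b_3$ is the average of the cubic Taylor term along the flow of $q_\rho$. It vanishes unless one frequency is the sum of two, possibly equal, frequencies. We call $\rho$ \emph{periodic} if all ratios $\omega_{\rho,\nu}/\omega_{\rho,\nu'}$ are rational. By the Morse lemma,
\[
\V(\lambda):=(2\pi)^{-d}\vol\{h_0\le\lambda\}\sim\sum_{j\ge0}v_j\lambda^{d+j}\qquad(\lambda\downarrow0),
\]
and this expansion may be differentiated. With $\inf\emptyset=\infty$, we define
\begin{gather*}
r_\rho=\inf\{p\mid b_p\ne0\text{ at }\rho\},\qquad r_\V=\inf\{2j+2\mid j\ge1,\ v_j\ne0\},\\
r=\inf\bigl(\{r_\V\}\cup\{r_\rho\mid\rho\text{ periodic}\}\bigr).
\end{gather*}

Our main results are the following two theorems. In both, $\ep$ is sufficiently small.

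\begin{theo}\label{thm1}
Assume Hypothesis \ref{hyp}. There are $C,\lambda_0>0$ such that, whenever $\lambda:=\ep k^{1/d}\le\lambda_0$, the operator $H_\ep$ has at least $k$ eigenvalues below its essential spectrum and
\begin{equation}\label{main}
|E_k(\ep)-\ep e_k|\le C\bigl(\min\{\lambda^{3/2},\ep\}+\lambda^2\bigr).
\end{equation}
If $b_3=0$ at every well, the right hand side can be replaced by $C\lambda^2$.
\end{theo}

\begin{theo}\label{thm2}
Assume Hypothesis \ref{hyp}. For $\lambda:=\ep n^{1/d}\le\lambda_0$, with $\lambda_0$ small, put
\[
\Delta(\ep,n)=\max_{k\le n}|E_k(\ep)-\ep e_k|.
\]
\begin{enumerate}
\item[(a)] Let $n=n(\ep)$ and $\ep\to0$. If $r<\infty$, then
\[
\Delta(\ep,n)=o(\ep)\quad\Longleftrightarrow\quad n=o\bigl(\ep^{-d(1-2/r)}\bigr).
\]
If $r=\infty$, then $\Delta(\ep,n)=o(\ep)$ whenever $n=O(\ep^{-d+\delta})$ for some $\delta>0$.
\item[(b)] Let $r<\infty$ and $\theta>0$. If $r_\V<\infty$, then uniformly for $\theta\ep^{2/r}\le\lambda\le\lambda_0$,
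\[
\Delta(\ep,n)\asymp\ep+\lambda^{r_\V/2}.
\]
If $r_\V=\infty$, then $c\ep\le\Delta(\ep,n)\le C_M(\ep+\lambda^M)$ in this range, for every $M$.
\item[(c)] Let $v_1\ne0$. There is an $n_0$ such that, uniformly for $n\ge n_0$, we have $\Delta(\ep,n)\asymp\min\{\lambda^{3/2},\ep\}+\lambda^2$ if $r=3$, and $\Delta(\ep,n)\asymp\lambda^2$ if $b_3=0$ at every well.
\end{enumerate}
\end{theo}

Part (c) and the examples in Section \ref{examples} show that Theorem \ref{thm1} is optimal for $n_0\le n\le c\ep^{-d}$, already for the discrete Laplacian with a polynomial potential. Part (a) shows that a resonance limits the range of the approximation only if the well is periodic. The other wells enter only through the total volume, in which their contributions may cancel. We know of no earlier result of this kind, even for Schr\"odinger operators on $\R^d$. We do not determine the exact order of $\Delta$ for $\lambda=o(\ep^{2/r})$ outside the cases in (c), nor the exact range if $r=\infty$.

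The strategy is as follows. For $\lambda\le\ep^\vartheta$ we transplant $H_\ep$ to $L^2(\R^d)$ and put it into normal form, as in \cite{Sj,CV}. In contrast to \cite{KR1}, the cut-off functions do not shrink with $\ep$, and the errors are controlled by weighted estimates. The main step is to count the eigenvalues of the normal form at energies where the anharmonic terms move them by much more than $\ep$. We expand the heat trace at complex times, by the commutation argument in Gaudin's proof of Wick's theorem \cite{Ga}, and use a Tauberian argument in the manner of H\"ormander \cite{Ho}. We then show that the limiting density of eigenvalues has every frequency as a period. At a non-periodic well it is therefore constant. This is a version, for shrinking energies, of the dichotomy of Duistermaat-Guillemin \cite{DG} and Petkov-Robert \cite{PR}. For $\lambda\ge\ep^\vartheta$ a rough Weyl law suffices.

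Section \ref{prelim} introduces the model operator, and Section \ref{local} compares it with $H_\ep$. Its eigenvalues are counted in Section \ref{count}. The theorems are proven in Section \ref{proofs}. Appendix \ref{app} contains the rough Weyl law.

\section{Notations and Preliminaries}\label{prelim}

The constants $c,C>0$ do not depend on $\ep$, $k$, $n$ or the energy. We write $N_B(y)$ for the number of eigenvalues $\le y$ of an operator $B$, and $\langle x\rangle=(1+|x|^2)^{1/2}$.

Perturbations of norm $O(\ep^2)$ move the eigenvalues by $O(\ep^2)$ and do not affect the theorems. We therefore assume that $T_\ep=\Op(t_0+\ep t_1)$ and that $V_\ep=V_0+\ep V_1$ for $|x|\le R+1$. The matrix entry of $T_\ep$ at $(x,x+\ep\eta)$ is $O(\langle\eta\rangle^{-N})$ for every $N$. Norms of such matrices are estimated by Schur's test. Let
\[
w(x)=\bigl(\ep+\min\{1,|x-x_1|^2,\dots,|x-x_m|^2\}\bigr)^{1/2}.
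\]
The next lemma is a sharp G\aa rding inequality (cf.\ Lax-Nirenberg \cite{LN}).

\begin{Lem}\label{garding}
We have $H_\ep\ge cw^2-C\ep$. In particular, $\inf\sigma_{ess}(H_\ep)\ge c/2$.
\end{Lem}

\begin{proof}
Let $T^y=\Op(t_0(y,\cdot))\ge0$ and $\Gamma_y(x)=(\pi\ep)^{-d/4}e^{-|x-y|^2/2\ep}$. The non-negative operator $\int\Gamma_yT^y\Gamma_y\,dy$ has at $(x,x+\ep\eta)$ the entry
\[
\pi^{-\frac d2}e^{-\frac{\ep|\eta|^2}4}\int t_{0,\eta}\bigl(x+\tfrac\ep2\eta+\sqrt\ep z\bigr)e^{-|z|^2}dz=t_{0,\eta}\bigl(x+\tfrac\ep2\eta\bigr)+O(\ep\langle\eta\rangle^{-N}).
\]
Hence $T_\ep\ge-C\ep$. Hypothesis \ref{hyp}(b) gives $V_\ep\ge cw^2-C\ep$. Finally, $w\ge1$ outside a finite set of lattice points.
\end{proof}

We now fix a well, use the coordinates which diagonalize $q=q_\rho$, and drop the index $\rho$ where possible. For a polynomial $f$ on $\R^{2d}$, let $\hat f$ be its Weyl quantization with Planck constant $1$. This is a polynomial of the same degree in $\sa_\nu=(x_\nu+\partial_\nu)/\sqrt2$ and $\sa_\nu^*$. The Hermite functions $\varphi_\alpha$, $\alpha\in\N^d$, satisfy $\hat q\varphi_\alpha=\sum_\nu\omega_\nu(\alpha_\nu+\frac12)\varphi_\alpha$. We use the following standard facts, for $\deg f\le p$.
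\begin{enumerate}
\item[(F1)] In the basis $(\varphi_\alpha)$, $\hat f$ is a band matrix with entries $O(\langle\alpha\rangle^{p/2})$. The operator $\hat f\hat g-\widehat{fg}$ has degree at most $p+\deg g-2$, and $i[\hat q,\hat f]=\widehat{\{q,f\}}$.
\item[(F2)] Let $\bar f(I)$ be the mean of $f$ over the torus $\{\frac12(x_\nu^2+\xi_\nu^2)=I_\nu\}$. Then $\langle\varphi_\alpha,\hat f\varphi_\alpha\rangle-\bar f(\alpha)$ is a polynomial in $\alpha$ of degree at most $\frac p2-1$.
\item[(F3)] $N_{K_\rho}(y)=v_{\rho,0}y^d+O(y^{d-1})$ for $y\ge1$, where $v_{\rho,0}=(d!\prod_\nu\omega_\nu)^{-1}$. Consequently $e_k=(k/v_0)^{1/d}+O(1)$.
\end{enumerate}

Let $\V_\rho(\lambda)\sim\sum_jv_{\rho,j}\lambda^{d+j}$ be the contribution of $\rho$ to $\V$. Near $\rho$ we have $(2\pi)^{-d}\int e^{-h_0/\delta^2}\sim\sum_j(d+j)!\,v_{\rho,j}\delta^{2d+2j}$ as $\delta\to0$. The normal form \eqref{bnf} is realized to any finite order by a Hamiltonian flow, which preserves volume. Let $b_{n,l}$ be the coefficient of $\delta^l$ in $(\sum_p\delta^{p-2}b_p)^n$. It is homogeneous of degree $l+2n$. Laplace's method gives, for $l\geq1$,
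\begin{equation}\label{laplace}
\sum_{n=1}^l\frac{(-1)^n}{n!\,(2\pi)^d}\int_{\R^{2d}} b_{n,l}\,e^{-q}=\begin{cases}(d+j)!\,v_{\rho,j}&\text{if }l=2j,\\0&\text{if $l$ is odd.}\end{cases}
\end{equation}
In particular,
\begin{equation}\label{vzero}
v_{\rho,j}=0\qquad\text{if}\quad 2<2j+2<r_\rho.
\end{equation}

The model operator depends on a number $\vartheta\in(0,1)$ and an even integer $s\ge4/\vartheta$, which will be chosen in Section \ref{proofs}. It is used only for energies $\lambda$ with
\begin{equation}\label{range}
\ep\le\lambda=O(\ep^\vartheta),\qquad\text{so that}\quad\lambda^{s/2}=O(\ep^2).
\end{equation}
We put
\[
Z_\rho=\Pi\sum_{p=3}^{s-1}\ep^{p/2-1}\hat b_p,\qquad A_\rho=K_\rho+Z_\rho,\qquad A=\bigoplus_{\rho\in\W}A_\rho,
\]
where $\Pi=\id_{[0,\theta_0/\ep]}(\hat q)$. By (F1), $Z_\rho$ commutes with $K_\rho$. If $\theta_0$ is small and $3\le p\le r_\rho$, then
\begin{equation}\label{Zbound}
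\|Z_\rho\|\le\min\{C\ep^{p/2-1}y^{p/2},\,y/4\}\qquad\text{on }\ker(\hat q-y).
\end{equation}
The eigenvalues of $A$ are denoted by $\mu_1\le\mu_2\le\cdots$. By \eqref{Zbound} and (F3), $ck^{1/d}-C\le\mu_k\le Ck^{1/d}$.

\begin{Lem}\label{shift}
If $3\le p\le r_\rho$ for all wells, then $|\mu_k-e_k|\le C\ep^{p/2-1}k^{p/(2d)}$ for all $k$. The same holds if the direct sums are taken over a subset of $\W$.
\end{Lem}

\begin{proof}
In a joint eigenbasis, $A$ has the eigenvalues $e_l+\zeta_l$, where $|\zeta_l|\le C\ep^{p/2-1}l^{p/(2d)}$ and $|\zeta_l|\le e_l/4+C$. We have $\min_{l\ge k}(e_l+\zeta_l)\le\mu_k\le\max_{l\le k}(e_l+\zeta_l)$. For a large constant $L$ and $l>Lk$ we have $e_l+\zeta_l\ge e_k$, so only the indices $l\le Lk$ matter.
\end{proof}

\section{Localization estimates}\label{local}

Choose real $\chi_j\in C_0^\infty(\{|x|<R+1\})$ with disjoint supports and $\chi_j=1$ near $x_j$. Let
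\[
(\F_ju)(\xi)=(2\pi)^{-d/2}\sum_{x\in\disk}e^{-i(x-x_j)\cdot\xi/\ep}u(x).
\]
This is a unitary map onto a space of quasi-periodic functions, normed in $L^2$ of a period cell. It turns $x-x_j$ into $Y=i\ep\nabla_\xi$. It turns $\Op(c(\xi)(x-x_j)^\gamma)$ into the $\ep$-Weyl quantization
\begin{equation}\label{weyl}
(c(\xi)x^\gamma)^W=\sum_{\gamma'\le\gamma}\binom{\gamma}{\gamma'}\Bigl(\frac{i\ep}2\Bigr)^{|\gamma'|}(\partial^{\gamma'}c)(\xi)\,Y^{\gamma-\gamma'},
\end{equation}
as one checks for $c=e^{i\eta\cdot\xi}$. Let $P_{j,p}$ be the quantization \eqref{weyl} of the Taylor polynomial in $x$ of $h_0+\ep h_1$ at $x_j$, of degree $p-1$. Then
\begin{equation}\label{taylor}
\|\F_j\chi_jH_\ep u-P_{j,p}\F_j\chi_ju\|\le C\|w^pu\|.
\end{equation}
Indeed, on the lattice the operator on the left has at $(y-\ep\eta,y)$ an entry of size $O(\langle\eta\rangle^{-N}w(y)^p)$. If $y$ and $y-\ep\eta$ are both close to $x_j$, this is Taylor's formula. In the other cases $w(y)\ge c$, or $|\eta|\ge c/\ep$, or the entry vanishes.

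Put $\sigma_j(\xi)=(\ep+h_0(x_j,\xi))^{1/2}$. Since the wells are non-degenerate, we have $|\nabla_{x,\xi}h_0(x_j,\xi)|\le C\sigma_j$, and hence $|\nabla\sigma_j|\le C$. We define
\[
|f|_p=\sum_{|\gamma|\le p}\|\sigma_j^{p-|\gamma|}Y^\gamma f\|,\qquad[u]_p=\|w^pu\|+\sum_{j=1}^m|\F_j\chi_ju|_p .
\]

\begin{Lem}\label{moments}
Let $\ep\le\lambda\le1$, and let $u$ be a unit vector in the range of $\id_{(-\infty,\lambda]}(H_\ep)$. Then $[u]_p\le C_p\lambda^{p/2}$ for all even $p$.
\end{Lem}

\begin{proof}
By Lemma \ref{garding}, $H_\ep u$ lies in the same range and has norm at most $C\lambda$.

\emph{Step 1.} Let $M_p=\|w^p\id_{(-\infty,\lambda]}(H_\ep)\|$. We use the localization formula
\[
\langle w^pu,H_\ep w^pu\rangle=\operatorname{Re}\langle w^pu,w^pH_\ep u\rangle-\tfrac12\langle u,[w^p,[w^p,T_\ep]]u\rangle .
\]
Since $w$ is $1$-Lipschitz and $w\ge\sqrt\ep$, the double commutator has entries of size $O(\ep\langle\eta\rangle^{-N}w(x)^pw(x+\ep\eta)^p)$. Lemma \ref{garding} now gives $M_{p+1}^2\le C\lambda M_p^2$. Thus $M_p\le C_p\lambda^{p/2}$.

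\emph{Step 2.} Let $p\ge2$, $\sigma=\sigma_j$, $f=\F_j\chi_ju$ and $X_l=\max_{|\gamma|=l}\|\sigma^{p-l}Y^\gamma f\|$. One integration by parts gives
\[
X_l^2\le X_{l-1}X_{l+1}+C\ep|f|_{p-2}X_l,\qquad0<l<p.
\]
The numbers $\tilde X_l=X_l+\ep|f|_{p-2}$ therefore satisfy $\tilde X_l^2\le C\tilde X_{l-1}\tilde X_{l+1}$, whence $\tilde X_l\le C\tilde X_0^{1-l/p}\tilde X_p^{l/p}$. Since $X_p\le C\|w^pu\|$, we obtain for every $\delta>0$
\begin{equation}\label{interp}
X_l\le\delta X_0+C_\delta\bigl(\|w^pu\|+\ep|f|_{p-2}\bigr),\qquad1\le l\le p.
\end{equation}

\emph{Step 3.} By \eqref{weyl}, $P_{j,p}=\sigma^2+\sum_{|\gamma|<p}c_\gamma(\xi)Y^\gamma$ with bounded $c_\gamma$. Moreover $c_0=O(\ep)$, and $c_\gamma=O(\sigma)$ for $|\gamma|=1$. Multiplying by $\sigma^{p-2}$ and using \eqref{taylor}, we get
\[
X_0\le|\F_j\chi_jH_\ep u|_{p-2}+C\bigl(\|w^pu\|+\ep|f|_{p-2}+X_1+\dots+X_{p-1}\bigr).
\]
With \eqref{interp} this gives $|f|_p\le C(|\F_j\chi_jH_\ep u|_{p-2}+\|w^pu\|+\ep|f|_{p-2})$. The lemma follows by induction on $p$.
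\end{proof}

We now pass to $\mathscr H=\bigoplus_\rho L^2(\R^d_\xi)$. Let $Q=\bigoplus q_\rho^W$ and $\|v\|_p=\|Q^{p/2}v\|$. For integers $p\geq 0$,
\begin{equation}\label{shubin}
\|v\|_p\asymp\sum_{|\gamma|\le p}\bigl\|(\ep+|\xi|^2)^{(p-|\gamma|)/2}Y^\gamma v\bigr\|.
\end{equation}
For $\ep=1$ this is the usual description of the Sobolev spaces of the harmonic oscillator \cite[\S25]{Sh}. The general case follows by dilation.

Let $P=\bigoplus P_\rho$, where $P_\rho$ is the $\ep$-Weyl quantization of the Taylor polynomial in $(x,\xi)$ of $h_0+\ep h_1$ at $\rho$, of degree $s-1$. Choose a real $\phi\in C_0^\infty(\R^d)$ with small support and $\phi=1$ near $0$. We define $J:\ell^2(\disk)\to\mathscr H$ by
\[
(Ju)_\rho(\xi)=\phi(\xi)\,(\F_j\chi_ju)(\xi_\rho+\xi),\qquad\rho=(x_j,\xi_\rho).
\]

\begin{Lem}\label{transplant}
For all integers $p\geq0$ we have $\|Ju\|_p\le C[u]_p$ and $[J^*v]_p\le C\|v\|_p$. Furthermore,
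\[
\|u-J^*Ju\|+\|JH_\ep u-PJu\|\le C[u]_s,\qquad\|v-JJ^*v\|\le C\|v\|_s .
\]
\end{Lem}

\begin{proof}
On $\supp\phi$ we have $\sigma_j(\xi_\rho+\xi)^2\asymp\ep+|\xi|^2$. The bound on $\|Ju\|_p$ thus follows from \eqref{shubin} and the Leibniz rule.

Next, $J^*v=\sum_j\chi_j\F_j^{-1}f_j$, where $f_j$ is the quasi-periodic extension of the sum of the functions $(\phi v_\rho)(\cdot-\xi_\rho)$ over the wells above $x_j$. As before, $|f_j|_p\le C\|v\|_p$. We have $\F_j\chi_jJ^*v=\chi_j^2(x_j+Y)f_j$. This differs from $f_j$ by $O(|f_j|_p)$ in the norm $|\cdot|_p$, because $1-\chi_j^2$ vanishes near $x_j$. The bound on $[J^*v]_p$ follows. Since $\|(1-\phi^2)v\|\le C\|v\|_s$, so does the bound on $v-JJ^*v$.

The vector $u-J^*Ju$ consists of terms cut off to $\{w\ge c\}$ or to $\{\sigma_j\ge c\}$. Its norm is therefore at most $C[u]_s$.

Finally, translate $\xi_\rho$ to $0$ and put $f=\F_j\chi_ju$. By \eqref{taylor},
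\[
(JH_\ep u-PJu)_\rho=[\phi,P_{j,s}]f+(P_{j,s}-P_\rho)\phi f+O(\|w^su\|).
\]
The coefficients of the commutator are supported in $\{\sigma_j\ge c\}$. The symbol of $P_{j,s}-P_\rho$ is $\sum_{|\gamma|<s}c_\gamma(\xi)x^\gamma$, with $c_\gamma$ vanishing to order $s-|\gamma|$ at $0$. Thus $\ep^{|\gamma'|}\partial^{\gamma'}c_\gamma=O(\sigma_j^{s-|\gamma|+|\gamma'|})$ on $\supp\phi$. By \eqref{weyl}, both terms are $O(|f|_s)$.
\end{proof}

A metaplectic transformation and a dilation identify $q_\rho^W$ with $\ep\hat q_\rho$ and $b_p^W$ with $\ep^{p/2}\hat b_p$. In this way $A$ acts on $\mathscr H$. We call a family of vectors $v$ \emph{localized} if $\|v\|_p\le C_p\lambda^{p/2}$ for all $p$. It suffices to check this for even $p$.

\begin{Lem}\label{normal}
There is a unitary operator $U$ on $\mathscr H$ such that $U$ and $U^*$ are bounded in each norm $\|\cdot\|_p$, uniformly in $\ep$. If \eqref{range} holds, then $\|(U^*PU-\ep A)v\|\le C\ep\lambda$ for localized $v$.
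\end{Lem}

\begin{proof}
We work at one well. Since $q$ is non-degenerate, there is a linear form $g_1$ such that $-\{g_1,q\}$ is the linear Taylor term of $h_1$. Put
\[
G=(\ep g_1+g_3+\dots+g_{s-1})^W,\qquad U_t=\exp\bigl(-\tfrac{it}\ep\Pi G\Pi\bigr),\qquad U=U_1.
\]
On the level $Q=y\le\theta_0$, the band matrix $G$ has entries $O(y^{3/2})$ and changes the level by $O(\ep)$. Hence $\|[Q^{p/2},\Pi G\Pi]Q^{-p/2}\|\le C\ep$. By Gronwall's lemma, $U_t$ is bounded in $\|\cdot\|_p$ for $|t|\le1$.

If $B$ is a polynomial operator, then $[G-\Pi G\Pi,B]$ annihilates the levels $Q\le\theta_0/2$. On localized vectors it is thus $O(\lambda^p)$ for every $p$, and so $O(\ep^\infty)$. Taylor's formula in $t$ gives
\[
U^*PUv=\sum_{n<s}\frac1{n!}\bigl(\tfrac i\ep\ad_G\bigr)^nP\,v+O\Bigl(\sup_{0\le t\le1}\bigl\|\bigl(\tfrac i\ep\ad_G\bigr)^sP\,U_tv\bigr\|\Bigr)+O(\ep^\infty).
\]
Assign the weight $2a+|\gamma|$ to the monomial $\ep^a(x,\xi)^\gamma$. On localized vectors its quantization is $O(\ep^a\lambda^{|\gamma|/2})$. On symbols, $\frac i\ep\ad_G$ is the Poisson bracket up to terms containing $\ep^2$, and it raises the weight by at least one. The remainder is therefore $O(\lambda^{s/2})$. By \eqref{bnf} and the choice of $g_1$, the sum has the symbol $q+\ep h_1(\rho)+b_3+\dots+b_{s-1}$, up to monomials with $|\gamma|\ge s$, or with $a\ge1$ and weight at least $4$. These contribute $O(\lambda^{s/2}+\ep\lambda)=O(\ep\lambda)$. Inserting $\Pi$ in front of the $b_p^W$ costs $O(\ep^\infty)$.
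\end{proof}

\begin{prop}\label{compare}
If $\lambda=\ep k^{1/d}$ satisfies \eqref{range}, then $E_k(\ep)$ exists and
\[
|E_k(\ep)-\ep\mu_k|\le C\ep\lambda .
\]
\end{prop}

\begin{proof}
The unit vectors $v$ in the span of the first $k$ eigenvectors of $A$ lie in $\{Q\le C\lambda\}$. Thus $v$ and $Uv$ are localized. For $u=J^*Uv$, Lemmata \ref{transplant} and \ref{normal} give $\|u\|^2=1+O(\ep^2)$ and
\[
\langle u,H_\ep u\rangle=\langle Uv,JH_\ep u\rangle=\langle PUv,JJ^*Uv\rangle+O(\ep^2)=\ep\langle v,Av\rangle+O(\ep\lambda).
\]
By the min-max principle and Lemma \ref{garding}, $E_k(\ep)$ exists and is at most $\ep\mu_k+C\ep\lambda\le C\lambda$.

Now let $u$ be a unit vector in the span of the first $k$ eigenvectors of $H_\ep$. By Lemmata \ref{moments} and \ref{transplant}, $v=U^*Ju$ is localized, $\|v\|^2=1+O(\ep^2)$, and
\[
\langle u,H_\ep u\rangle=\langle Ju,JH_\ep u\rangle+O(\ep^2)=\ep\langle v,Av\rangle+O(\ep\lambda).
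\]
The min-max principle gives $\ep\mu_k\le E_k(\ep)+C\ep\lambda$.
\end{proof}

\section{The counting function of the normal form}\label{count}

In this section $\Lambda\ge1$, and $\lambda=\ep\Lambda$ satisfies \eqref{range}. Note that $\Lambda\to\infty$ forces $\ep\to0$ and $\sqrt\lambda\log\Lambda\to0$.

\begin{prop}\label{counting}
\begin{enumerate}
\item[(a)] For every well,
\[
N_{A_\rho}(\Lambda)-N_{K_\rho}(\Lambda)=\ep^{-d}\V_\rho(\ep\Lambda)-v_{\rho,0}\Lambda^d+O(\Lambda^{d-1}).
\]
\item[(b)] Suppose that $\rho$ is not periodic and $\Lambda\to\infty$. Then the remainder in \textup{(a)} is $o(\Lambda^{d-1})$. Moreover, for $B=A_\rho$ and $B=K_\rho$, locally uniformly in $x$,
\[
N_B(\Lambda+x)-N_B(\Lambda)=\bigl(d\,v_{\rho,0}\,x+o(1)\bigr)\Lambda^{d-1}.
\]
\end{enumerate}
Both statements are uniform in $\ep$.
\end{prop}

For continuum operators, estimates like (a) can also be obtained by the rescaling method of Ivrii \cite{Iv}. We give a direct proof of both parts.

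For the rest of this section $A,K,Z,v_j$ refer to the single well $\rho$. We may assume $h_1(\rho)=0$, since a bounded shift of $\Lambda$ changes the main term in (a) by $O(\lambda\Lambda^{d-1})$. Put
\[
\beta=\Lambda^{-1}+it,\qquad|t|\le t_*:=\pi/\max_\nu\omega_\nu .
\]

\begin{Lem}\label{trace}
For every fixed polynomial $B$ of degree at most $p$ in the $\sa_\nu,\sa_\nu^*$,
\begin{equation}\label{tr1}
\tr B(e^{-\beta A}-e^{-\beta K})=O(\sqrt\lambda\,|\beta|^{-d-p/2}).
\end{equation}
Furthermore,
\begin{equation}\label{tr2}
\tr(e^{-\beta A}-e^{-\beta K})=\sum_{j=1}^{s/2-2}(d+j)!\,v_j\,\ep^j\beta^{-d-j}+O(\sqrt\lambda\,|\beta|^{1-d}).
\end{equation}
If $b_3=0$, then $\sqrt\lambda$ may be replaced by $\lambda$ in \eqref{tr2}.
\end{Lem}

\begin{proof}
Differentiating the geometric series gives $\sum_{n\geq0}n^le^{-\beta\omega_\nu(n+1/2)}=l!\,(\beta\omega_\nu)^{-l-1}+O(|\beta|^{-l})$. By (F2), for $\deg f\le p$,
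\begin{equation}\label{free}
\tr\hat fe^{-\beta K}=(2\pi)^{-d}\int fe^{-\beta q}+O(|\beta|^{1-d-p/2}).
\end{equation}

For $0\le\tau\le1$ put $A_\tau=K+\tau Z$ and $\langle B\rangle_\tau=\tr Be^{-\beta A_\tau}$. On $\ker(K-y)$ we have $\|e^{-\beta A_\tau}\|\le e^{-3y/(4\Lambda)}$ by \eqref{Zbound}. Hence $\langle B\rangle_\tau=O(\Lambda^{d+p/2})$. For the same reason, the levels $y\ge\theta_0/(2\ep)$ contribute $O(\ep^\infty)$ to all traces below. We may thus omit $\Pi$ in every factor $Z$ outside an exponential.

\emph{Step 1.} We claim that for all integers $i,p\geq0$ and $\deg B\le p$,
\begin{equation}\label{claim}
|\langle B\rangle_\tau|\le C|\beta|^{-p/2}|\langle1\rangle_\tau|+C\Lambda^{d+p/2}\lambda^{i/2}.
\end{equation}
We use induction on $i$ and, for fixed $i$, on $p$. The cases $i=0$ and $p=0$ are clear. It suffices to consider a monomial $B=B'\sa$ of degree $p$, where $(\sa,\omega)$ is $(\sa_\nu,\omega_\nu)$ or $(\sa_\nu^*,-\omega_\nu)$. Since $\sa K=(K+\omega)\sa$ and $[K,Z]=0$,
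\[
\sa\,e^{-\beta A_\tau}=e^{-\beta\omega}e^{-\beta A_\tau}\,e^{\beta\tau Z}\sa\,e^{-\beta\tau Z}.
\]
By (F1), $\ad_Z^n\sa$ is a finite sum of terms $\ep^{l/2}B_l$ with $l\ge n$ and $\deg B_l\le l+1$. We expand $e^{\beta\tau Z}\sa e^{-\beta\tau Z}$ by Taylor's formula and use the cyclicity of the trace:
\begin{multline*}
(e^{\beta\omega}-1)\langle B\rangle_\tau=\langle[\sa,B']\rangle_\tau+\sum_{n=1}^{i-1}\frac{(\beta\tau)^n}{n!}\bigl\langle(\ad_Z^n\sa)B'\bigr\rangle_\tau\\
+O\bigl(|\beta|^i\Lambda^{d+p/2}\lambda^{i/2}\bigr).
\end{multline*}
The integral remainder is estimated level by level. This is possible because $\ad^i_Z\sa$ maps $\ker(K-y)$ to $\ker(K-y+\omega)$, so that the exponentials together have norm at most $Ce^{-3y/(4\Lambda)}$.

Now divide by $e^{\beta\omega}-1$, whose modulus is at least $c|\beta|$. To the first term apply \eqref{claim} with $(i,p-2)$; this term vanishes if $p=1$. To the terms $\ep^{l/2}\langle B_lB'\rangle_\tau$ apply \eqref{claim} with $(i-1,p+l)$. Since $|\beta|^{-1}\le\Lambda$ and $\ep|\beta|^{-1}\le\lambda$, the claim follows.

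\emph{Step 2.} By \eqref{range}, the last term in \eqref{claim} is smaller than any given power of $\ep$ if $i$ is large. We have $\partial_\tau^n\langle B\rangle_\tau=(-\beta)^n\langle BZ^n\rangle_\tau$, and $Z^n$ is a finite sum of terms $\ep^{l/2}B_l$ with $l\ge n$ and $\deg B_l\le l+2n$. Hence
\[
|\partial_\tau^n\langle B\rangle_\tau|\le C\lambda^{n/2}|\beta|^{-p/2}\bigl(|\langle1\rangle_\tau|+1\bigr).
\]
For $n=1$ and $B=1$, Gronwall's lemma and \eqref{free} give $\langle1\rangle_\tau=O(|\beta|^{-d})$. The case $n=1$ with general $B$ then gives \eqref{tr1}. Taylor's formula in $\tau$ gives
\[
\langle1\rangle_1-\langle1\rangle_0=\sum_{n=1}^{s-3}\frac{(-\beta)^n}{n!}\langle Z^n\rangle_0+O(\lambda^{s/2-1}|\beta|^{-d}).
\]
The remainder is $O(\ep|\beta|^{1-d})$ by \eqref{range}. The terms of the sum which carry $\ep^{l/2}$ with $l\ge s-2$ obey the same bound. For $l\le s-3$, by (F1) and \eqref{free}, the term with indices $(n,l)$ equals
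\[
\ep^{l/2}\beta^{-d-l/2}\frac{(-1)^n}{n!\,(2\pi)^d}\int b_{n,l}e^{-q}+O(\lambda^{l/2}|\beta|^{1-d}).
\]
Thus \eqref{tr2} follows from \eqref{laplace}. If $b_3=0$, only $l\ge2$ occurs.
\end{proof}

\begin{proof}[Proof of Proposition \ref{counting}]
For bounded $\Lambda$ there is nothing to prove. We therefore argue along an arbitrary sequence with $\Lambda\to\infty$. Put
\[
\mathscr R(y)=N_A(y)-N_K(y)-\sum_{j=1}^{s/2-2}v_j\ep^jy^{d+j},\qquad y\ge0 .
\]
By \eqref{range}, $\mathscr R(\Lambda)$ is the remainder in (a), up to $O(\ep\Lambda^{d-1})$.

Choose a Schwartz function $\psi>0$ of the form $\psi(x)=\int\tilde\psi(t)e^{-itx}dt$ with $\supp\tilde\psi\subset[-t_*,t_*]$. Let
\[
\Psi(x)=e^{-x/\Lambda}\psi(x)=\int\tilde\psi(t)e^{-\beta x}dt .
\]
Note that $\sqrt\lambda\int_{-t_*}^{t_*}|\beta|^{-d}dt=o(\Lambda^{d-1})$. Fix $\nu$ and put $I=\omega_\nu\sa_\nu^*\sa_\nu/\Lambda$. Since $\Lambda|\beta|\ge1$, \eqref{tr1} shows that for every fixed polynomial $F$, uniformly for $y\le2\Lambda$,
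\begin{equation}\label{smooth}
\tr F(I)\bigl(\Psi(A-y)-\Psi(K-y)\bigr)=o(\Lambda^{d-1}).
\end{equation}

(a): Take $F=1$. By (F3), $\tr\Psi(K-y)=O(\Lambda^{d-1})$ for $0\le y\le2\Lambda$. Hence $A$ has $O(\Lambda^{d-1})$ eigenvalues in every unit interval below $2\Lambda$. Together with $N_A(y)=O(\langle y\rangle^d)$, this gives
\begin{equation}\label{dom}
|N_A(\Lambda+x)-N_A(\Lambda)|+|\mathscr R(\Lambda+x)-\mathscr R(\Lambda)|\le C\Lambda^{d-1}\langle x\rangle^{d+s}
\end{equation}
for $x\ge-\Lambda$. By \eqref{tr2}, $\int_0^\infty e^{-\beta y}\mathscr R(y)\,dy=O(\sqrt\lambda|\beta|^{-d})$. Therefore
\begin{equation}\label{mean}
\int_{-\Lambda}^\infty\mathscr R(\Lambda+x)\Psi(x)\,dx=o(\Lambda^{d-1}).
\end{equation}
On $[-\Lambda,\infty)$ we have $\Psi\le e\psi$, and $\Psi\to\psi$ pointwise. So \eqref{dom} and \eqref{mean} prove (a).

(b): Here $d\ge2$. By \eqref{dom}, the measures $\Lambda^{1-d}\sum_k\delta_{\mu_k-\Lambda}$ converge vaguely along a subsequence to a measure $\mathfrak m_A$. We show that $\mathfrak m_A$ is invariant under translation by $\omega=\omega_\nu$.

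Let $f\in C_0^\infty(\R)$, $\sa=\sa_\nu$ and $F(I)=1-(1-I)^{2p}$. Since $F(0)=0$, we can write $F(I)=B\sa$, where $B$ is $\sa^*/\Lambda$ times a polynomial in $I$. Then $\sa B=F(I+\omega/\Lambda)$. On $\{K\le4\Lambda\}$, the operator $B$ and its adjoint are $O(\Lambda^{-1/2})$, while $[\sa,Z]$ and its adjoint are $O(\sqrt{\lambda\Lambda})$. In a joint eigenbasis of $A$ and $K$ we have $(\mu_k-\mu_l-\omega)\sa_{lk}=[\sa,Z]_{lk}$. Hence
\begin{align*}
&\bigl|\tr B\sa f(A-\Lambda)-\tr\sa Bf(A+\omega-\Lambda)\bigr|\\
&\quad=\Bigl|\sum_{k,l}B_{kl}\sa_{lk}\bigl(f(\mu_k-\Lambda)-f(\mu_l+\omega-\Lambda)\bigr)\Bigr|\le\|f'\|_\infty\sideset{}{'}\sum_{k,l}|B_{kl}|\,|[\sa,Z]_{lk}| .
\end{align*}
In the last sum, $\mu_k$ or $\mu_l$ is at bounded distance from $\Lambda$. There are $O(\Lambda^{d-1})$ such eigenvalues. The Cauchy-Schwarz inequality in the other index bounds the sum by $C\sqrt\lambda\,\Lambda^{d-1}$. Thus
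\begin{equation}\label{period}
\tr F(I)\bigl(f(A-\Lambda)-f(A+\omega-\Lambda)\bigr)=o(\Lambda^{d-1}).
\end{equation}
To remove $F$, we use $|f|+|f(\cdot+\omega)|\le C_f\Psi$ and $(1-I)^{2p}\ge0$. By \eqref{smooth}, replacing $F$ by $1$ costs at most
\begin{align*}
&C_f\tr(1-I)^{2p}\Psi(K-\Lambda)+o(\Lambda^{d-1})\\
&\quad\le C_f'\Lambda^{d-2}\sum_{0\le\alpha_\nu\le\Lambda/\omega}\Bigl(1-\frac{\omega\alpha_\nu}\Lambda\Bigr)^{2p}+o(\Lambda^{d-1})\le\Bigl(\frac{C''_f}p+o(1)\Bigr)\Lambda^{d-1}.
\end{align*}
Here we used that, for fixed $\alpha_\nu$, a unit interval below $2\Lambda$ contains $O(\Lambda^{d-2})$ eigenvalues of $K$. The constants $C_f,C_f',C_f''$ do not depend on $p$. Letting $\Lambda\to\infty$ and then $p\to\infty$ proves the invariance.

Since $\rho$ is not periodic, the frequencies generate a dense subgroup of $\R$. So $\mathfrak m_A=c_A\,dx$ for some constant $c_A$. The same argument with $Z=0$ gives $\mathfrak m_K=c_K\,dx$. By (F3), $\mathfrak m_K([0,L])=d\,v_0L+O(1)$, so $c_K=d\,v_0$. By \eqref{smooth} and \eqref{dom}, $\int\psi\,d\mathfrak m_A=\int\psi\,d\mathfrak m_K$, so $c_A=c_K$. The limit thus does not depend on the subsequence, which proves the last assertion of (b).

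It follows that $\mathscr R(\Lambda+x)-\mathscr R(\Lambda)=o(\Lambda^{d-1})$ for each $x$. Dominated convergence, \eqref{dom} and \eqref{mean} now give $\mathscr R(\Lambda)=o(\Lambda^{d-1})$.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{proofs}

\subsection{Estimate from above}

We first show that, for $\lambda=\ep k^{1/d}\le\lambda_0$ and every $M\geq1$,
\begin{equation}\label{weyllaw}
E_k(\ep)=\V^{-1}(\lambda^d)+O(\ep+\lambda^M).
\end{equation}
If $\lambda_0$ is small, the eigenvalue exists by Proposition \ref{rough}, and $\lambda\mapsto\V^{-1}(\lambda^d)$ is Lipschitz. Take $\vartheta=1/(4d+4M)$.

For $\lambda\ge\ep^\vartheta$, Proposition \ref{rough} gives $\V(E_k(\ep))=\lambda^d+O(\ep^{1/4})=\lambda^d(1+O(\lambda^M))$, which implies \eqref{weyllaw}. For $\lambda\le\ep^\vartheta$, we use that
\[
N_A(\Lambda)=\ep^{-d}\V(\ep\Lambda)+O(\Lambda^{d-1})
\]
by Proposition \ref{counting}(a) and (F3). If $k$ is large, we evaluate this at $\mu_k$ and just below, and obtain $\V(\ep\mu_k)=\lambda^d(1+O(\ep/\lambda))$. Thus $\ep\mu_k=\V^{-1}(\lambda^d)+O(\ep)$. For bounded $k$ this is trivial. Proposition \ref{compare} completes the proof of \eqref{weyllaw}.

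By (F3), $\ep e_k=v_0^{-1/d}\lambda+O(\ep)$. If $r_\V=2j+2<\infty$, inverting the expansion of $\V$ gives
\begin{equation}\label{drift}
E_k(\ep)-\ep e_k=-\frac{v_j}{d\,v_0}\bigl(v_0^{-1/d}\lambda\bigr)^{j+1}+O(\ep+\lambda^{j+2}).
\end{equation}
If $r_\V=\infty$, the left hand side is $O(\ep+\lambda^M)$ for every $M$. This proves the upper bounds in Theorem \ref{thm2}(b), and it shows that the error is always $O(\ep+\lambda^2)$.

For $\lambda\le\ep^{1/2}$, Proposition \ref{compare} with $\vartheta=\frac12$ and Lemma \ref{shift} bound the error by $C\lambda^{3/2}$, and by $C\lambda^2$ if $b_3=0$ at every well. For $\lambda\ge\ep^{1/2}$ we have $\ep\le\lambda^2$. Together these bounds prove Theorem \ref{thm1}, and with it the upper bounds in Theorem \ref{thm2}(c).

We turn to Theorem \ref{thm2}(a). Let $p$ be an integer with $3\le p\le r$. Take $\vartheta=2/p$ and $s=2p$, and put
\[
\Theta(\Lambda)=\ep^{p/2-1}\Lambda^{p/2}.
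\]
If $\Theta(\Lambda)$ is bounded, then $\ep\Lambda$ satisfies \eqref{range}. Write $A=A'\oplus A''$ and $K=K'\oplus K''$, where the first summands contain the periodic wells. By \eqref{vzero} and the definition of $r$, the sum of $v_{\rho,j}$ over the non-periodic wells vanishes for $2<2j+2<p$. Proposition \ref{counting}(b) therefore gives, for $\Lambda\to\infty$ with $\Theta(\Lambda)$ bounded,
\begin{align}
N_{A''}(\Lambda)-N_{K''}(\Lambda)&=\bigl(O(\Theta(\Lambda))+o(1)\bigr)\Lambda^{d-1},\label{ap1}\\
N_B(\Lambda+x)-N_B(\Lambda)&=(c''x+o(1))\Lambda^{d-1},\qquad B=A'',\,K''.\label{ap2}
\end{align}
Here $c''>0$ unless all wells are periodic, in which case $A''$ and $K''$ are absent.

Suppose that $\Theta(n^{1/d})\to0$, and fix $\delta,L>0$. We claim that for small $\ep$,
\begin{equation}\label{sandwich}
N_K(\Lambda-\delta)\le N_A(\Lambda)\le N_K(\Lambda+\delta)\qquad\text{for all }\Lambda\le Ln^{1/d}.
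\end{equation}
For the pair $A',K'$ this follows from Lemma \ref{shift}. For $A'',K''$ it follows from \eqref{ap1} and \eqref{ap2} if $\Lambda\ge\Lambda_0(\delta)$. If $\Lambda\le\Lambda_0(\delta)$, it follows from Lemma \ref{shift} with the exponent $3$. For large $L$, \eqref{sandwich} implies $|\mu_k-e_k|\le\delta$ for all $k\le n$. By Proposition \ref{compare}, $\Delta(\ep,n)=o(\ep)$. Taking $p=r$, or $p$ large if $r=\infty$, we obtain the sufficiency statements of Theorem \ref{thm2}(a).

\subsection{Estimate from below}

Let $r<\infty$. We keep the notation above with $p=r$, and put
\[
D(\Lambda)=\max\{|\mu_k-e_k|\mid e_k\le2\Lambda\}.
\]

\begin{Lem}\label{lower}
There are $c,\theta_1,\Lambda_0>0$ with the following properties.
\begin{enumerate}
\item[(a)] If $r=r_{\rho_0}$ for a periodic well $\rho_0$, then $D(\Lambda)\ge c\,\Theta(\Lambda)$ whenever $\Lambda\ge\Lambda_0$ and $\Theta(\Lambda)\le\theta_1$.
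\item[(b)] Otherwise, for each fixed $\theta\in(0,\theta_1]$ and small $\ep$, we have $D(\Lambda)\ge c\theta$ if $\Theta(\Lambda)=\theta$.
\end{enumerate}
\end{Lem}

\begin{proof}
For periodic $\rho$, let $\varpi_\rho>0$ generate the group $\sum_\nu\omega_{\rho,\nu}\Z$. The spectrum of $K_\rho$ lies in a coset $S_\rho$ of $\varpi_\rho\Z$. We write $\Theta=\Theta(\Lambda)$.

(a): If $\varpi_\rho/\varpi_{\rho_0}$ is rational, $\dist(e,S_\rho)$ takes finitely many values as $e$ runs through $S_{\rho_0}$. If it is irrational, the points of $S_{\rho_0}$ are equidistributed modulo $\varpi_\rho$. Hence there is a $\delta>0$ such that, for all large $\Lambda$, some $e\in S_{\rho_0}\cap[\Lambda/2,\Lambda]$ satisfies
\begin{equation}\label{isolated}
S_\rho\cap[e-2\delta,e+2\delta]\subset\{e\}\qquad\text{for all periodic }\rho .
\end{equation}

Consider $\ker(K_{\rho_0}-e)$, which has dimension $O(\Lambda^{d-1})$. The indices $\alpha$ of the Hermite functions spanning it are the points of $\N^d$ in a coset of a fixed lattice of rank $d-1$. Any fixed open cone in the positive orthant therefore contains at least $c\Lambda^{d-1}$ of them, if $\Lambda$ is large. By (F1) and (F2),
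\[
\|\hat b_r\varphi_\alpha\|^2=\overline{b_r^2}(\alpha)+O(|\alpha|^{r-1}).
\]
The polynomial $\overline{b_r^2}$ is homogeneous of degree $r$, non-negative on the orthant, and not zero. On the eigenspace, $Z_{\rho_0}=\ep^{r/2-1}\hat b_r+O(\sqrt{\ep\Lambda}\,\Theta)$. So on this space $\tr Z_{\rho_0}^2\ge c\,\Theta^2\Lambda^{d-1}$ and $\|Z_{\rho_0}\|\le C\Theta$. Consequently, for some $c_1>0$, at least $c_1\Lambda^{d-1}$ of its eigenvalues have modulus greater than $c_1\Theta$.

Let $\mathscr I=[e-c_1\Theta,e+c_1\Theta]$, and let $n_e$ be the multiplicity of $e$ for $K'$. If $\theta_1$ is small, \eqref{Zbound} and \eqref{isolated} show that all eigenvalues of $A'$ in $\mathscr I$ come from $\ker(K'-e)$. Their number is thus at most $n_e-c_1\Lambda^{d-1}$. By \eqref{ap2}, $A''$ has at most $(2c''c_1\theta_1+o(1))\Lambda^{d-1}$ eigenvalues in $\mathscr I$. For small $\theta_1$ and large $\Lambda_0$, the operator $A$ therefore has fewer than $n_e$ eigenvalues in $\mathscr I$. Hence $\mu_k\notin\mathscr I$ for some $k$ with $e_k=e$.

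(b): Now $r=r_\V=2j+2$, and $r_\rho>r$ for all periodic wells. There is a $\delta>0$ such that every interval $[\Lambda-1,\Lambda]$ contains a point $e$ at distance at least $2\delta$ from all $S_\rho$. By Lemma \ref{shift}, the eigenvalues of $A'$ of size $O(\Lambda)$ differ from those of $K'$ by $O(\sqrt{\ep\Lambda}\,\theta)=o(1)$. Thus $N_{A'}(e)=N_{K'}(e\pm\delta)$.

By \eqref{vzero}, the periodic wells do not contribute to $v_1,\dots,v_j$. So $c''>0$, and Proposition \ref{counting}(b) gives
\[
N_A(e)-N_K(e)=(v_j\theta+o(1))\Lambda^{d-1}.
\]
Put $\delta'=|v_j|\theta/(2c'')$, which is at most $\delta$ if $\theta_1$ is small. If $D(\Lambda)\le\delta'$, then $N_K(e-\delta')\le N_A(e)\le N_K(e+\delta')$. By \eqref{ap2} this would imply $|v_j|\theta\le c''\delta'+o(1)$, which is false.
\end{proof}

There is a $c_0>0$ such that $N_K(2\Lambda)\le n$ for $1\le\Lambda\le c_0n^{1/d}$. For such $\Lambda$, if $\Theta(\Lambda)\le\theta_1$, Proposition \ref{compare} gives
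\begin{equation}\label{DeltaD}
\Delta(\ep,n)\ge\ep D(\Lambda)-C\ep^2\Lambda .
\end{equation}
Let $\lambda=\ep n^{1/d}\ge\theta\ep^{2/r}$, and choose $\Lambda$ with $\Theta(\Lambda)=\min\{\theta_1,(c_0\theta)^{r/2}\}$. Lemma \ref{lower} and \eqref{DeltaD} give $\Delta(\ep,n)\ge c_\theta\,\ep$ for small $\ep$. This proves the necessity in Theorem \ref{thm2}(a). If $r_\V<\infty$ and $\lambda_0$ is small, \eqref{drift} also gives $\Delta(\ep,n)\ge c\lambda^{r_\V/2}-C\ep$. A convex combination of the two bounds completes the proof of (b).

It remains to prove the lower bounds in (c). By (b), we may assume $\lambda\le\ep^{2/r}$. If $r=3$, we take for $\Lambda$ a small multiple of $n^{1/d}$. Lemma \ref{lower}(a) and \eqref{DeltaD} then give $\Delta(\ep,n)\ge c\lambda^{3/2}-C\ep\lambda$ for $n\ge n_0$, as required.

If $b_3=0$ at every well, then $r=4$. Put $\Lambda=n^{1/d}/L$, with $L$ large and $n\geq L^d$. We apply \eqref{tr2} with $t=0$ at each well. The constants $h_1(\rho)$ contribute factors $1+O(\Lambda^{-1})$, so
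\[
\sum_k\bigl(e^{-\mu_k/\Lambda}-e^{-e_k/\Lambda}\bigr)=(d+1)!\,v_1\,\ep\Lambda^{d+1}\bigl(1+O(\lambda+\Lambda^{-1})\bigr).
\]
On the other hand, using Lemma \ref{shift} with $p=4$ for $k>n$, the modulus of the sum is at most
\[
\frac C\Lambda\sum_k|\mu_k-e_k|e^{-ck^{1/d}/\Lambda}\le C\Lambda^{d-1}\max_{k\le n}|\mu_k-e_k|+Ce^{-cL/2}\ep\Lambda^{d+1}.
\]
Fixing first $L$ and then $n_0$ large, we get $\max_{k\le n}|\mu_k-e_k|\ge c\,\ep n^{2/d}$ for $n\ge n_0$. Proposition \ref{compare} gives $\Delta(\ep,n)\ge c\lambda^2-C\ep\lambda$. After enlarging $n_0$, this is at least $c\lambda^2/2$. Theorem \ref{thm2} is proven.\qed

\subsection{Examples}\label{examples}

Let $d\ge2$. Take the discrete Laplacian, with symbol $t_0=\sum_\nu(2-2\cos\xi_\nu)$, and
\[
V_\ep=V_0=x_1^2+4x_2^2+x_1^2x_2+x_1^4+\sum_{\nu\ge3}c_\nu^2x_\nu^2,\qquad c_\nu>0 .
\]
There is one well, with frequencies $2,4,2c_3,\dots,2c_d$, and $b_3\ne0$. By Laplace's method, $(d+1)v_1/v_0$ is the mean of $\frac12x_1^4x_2^2-x_1^4+\frac1{12}\sum_\nu\xi_\nu^4$ for the normalized weight $e^{-q}$. This mean is $(4d-45)/64\ne0$, so $r_\V=4$.

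If all $c_\nu=1$, then $r=3$, and \eqref{main} is attained in the sense of Theorem \ref{thm2}(c). For $d=2$ we have $e_3=e_4=7$. On the corresponding eigenspace, $\hat b_3$ is the compression of $x_1^2x_2$ and has the eigenvalues $\pm\sqrt2/4$. Proposition \ref{compare} gives
\[
E_{3}(\ep)=7\ep-\tfrac{\sqrt2}4\ep^{3/2}+O(\ep^2),\qquad E_{4}(\ep)=7\ep+\tfrac{\sqrt2}4\ep^{3/2}+O(\ep^2).
\]

For $d=3$ and $c_3=1$, we have $\Delta(\ep,n)=o(\ep)$ precisely if $n=o(\ep^{-1})$. For $c_3=\sqrt2$ the same cubic resonance is present, but the well is not periodic. Then $r=4$, and $\Delta(\ep,n)=o(\ep)$ precisely if $n=o(\ep^{-3/2})$.

Finally, for $V_\ep=|x|^2$ in any dimension, $b_3=0$ and $(d+1)v_1/v_0=d/16$. Hence the bound $C\lambda^2$ is attained.

\appendix
\section{A rough Weyl law}\label{app}

\begin{prop}\label{rough}
There is a $\lambda_1>0$ such that $\ep^dN_{H_\ep}(y)=\V(y)+O(\ep^{1/4})$, uniformly for $y\le\lambda_1$.
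\end{prop}

\begin{proof}
Tile the lattice by cubes of $L^d$ sites, where $L=\lceil\ep^{-1/2}\rceil$. Let $\Omega$ be the union of the cubes whose convex hull is within distance $1$ of $\{|x|\le R+1\}$. Take $\lambda_1$ so small that $\V$ is Lipschitz on $(-\infty,2\lambda_1]$ and $\{h_0\le2\lambda_1\}\subset\{|x|\le R\}$. By Lemma \ref{garding}, we may also assume that the compression of $H_\ep$ to the complement of $\Omega$ is at least $2\lambda_1$.

We modify $H_\ep$ in two steps. First we drop all jumps with $|\eta|>\ep^{-1/4}$. For the jumps inside each cube of $\Omega$, including $\eta=0$, we replace the coefficients by those of $h_0(x_C,\cdot)$, where $x_C$ is the center of the cube. This changes the operator by $O(\sqrt\ep)$ in norm.

Second, we remove all jumps leaving a cube of $\Omega$, together with their reverses, and close each of these cubes periodically. This affects only the sites within $\ep^{-1/4}$ steps of the boundary of such a cube. It is therefore a perturbation of rank $O(\ep^{-d+1/4})$.

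The result is a direct sum. Its exterior part has no spectrum below $\frac32\lambda_1$. Each cube contributes the eigenvalues $h_0(x_C,\xi)+O(\ep^\infty)$ with $\xi\in(\frac{2\pi}L\Z)^d/2\pi\Z^d$. The points $(x_C,\xi)$ are the centers of disjoint cells of volume $(2\pi\ep)^d$ and diameter $O(\sqrt\ep)$, which cover $\{h_0\le2\lambda_1\}$. Thus
\[
\V(y-C\sqrt\ep)-C\ep^{1/4}\le\ep^dN_{H_\ep}(y)\le\V(y+C\sqrt\ep)+C\ep^{1/4}.\qedhere
\]
\end{proof}

\end{document}
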